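# Computational complexity of cooperative atom response: Degenerate ground levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of solving the hierarchy of correlation functions that describes stationary atoms in weak light, for every dipole transition $J_g\to J_e$. When $J_g=0$, classical coupled dipoles are known to give the exact answer. We prove that for every $J_g>0$ the linear polarizability of identical atoms in free space is a complete problem for a model of quantum computation. For unpolarized atoms the model is the one clean qubit computer (DQC1). For atoms with a nonzero spin polarization of thermal form, however small, it is the universal quantum computer (BQP). Only the positions of the atoms and the probe are adjustable. Unless these computers can be simulated classically, the hierarchy thus has an efficient general classical solution if and only if the ground level is nondegenerate.

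## I. INTRODUCTION

Cooperative scattering of light is now observed in dense cold clouds and in ordered arrays [1]. Weak-field spectra are usually compared with simulations of classical dipoles, although the alkali atoms used in such experiments have degenerate ground levels.

The basis for these simulations is the hierarchy derived by Ruostekoski and Javanainen [2], who extended the work of Morice *et al.* [3]. Their operator equations hold for any Zeeman structure. They specialized to a $J_g=0\to J_e=1$ transition and conjectured that a stochastic ensemble of classical oscillators solves the resulting hierarchy. This was later established [4,5].

For a degenerate ground level the question has remained open. Lee *et al.* [5] extended the stochastic method to this case, but only by neglecting some correlations between sublevels. Sutherland and Robicheaux [6] gave equations that are exact for one excitation and showed that such correlations change line shapes. The one-excitation space grows exponentially with atom number, so practical calculations truncate it [7], and continued weak driving entangles the ground-state spins [8]. A large state space does not by itself exclude an efficient method, however. A better sampling scheme might still be exact.

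Here we exclude this possibility, under the usual assumptions on quantum computation, for every transition with $J_g>0$. We also give a quantum algorithm that solves the hierarchy in polynomial time and matches the lower bounds. Response functions are known to be BQP-hard for Hamiltonians with freely engineered terms [9]. DQC1-hardness of spectral sums is known for terms acting on logarithmically many qubits [10], and for low-energy subspaces of local Hamiltonians [11]. In our problem the interaction is fixed by electrodynamics, there is a single excitation, and all atoms start in the same mixed state.

Section II closes the hierarchy, states the result, and gives the algorithms. In Sec. III we show that suitably placed atoms simulate an arbitrary model of hard-core bosons, with many sites missing at random. In Sec. IV this model is made to run a quantum circuit. We borrow the general ideas of perturbative gadgets [12], Feynman's clock [13], frequency addressing [14], and algorithmic cooling [15]. Section V discusses the scope of the result, and three proofs are deferred to the Appendix.

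## II. RESPONSE OF STATIONARY ATOMS

### A. Closing the hierarchy

We adopt the model of Ref. [2]: point dipoles at rest, the Born, Markov and rotating wave approximations, no static fields, and first order in the driving light. Let $\mathbf d^+$ be the raising part of the dipole operator divided by the reduced matrix element, and let $\mathbf d^-$ be its adjoint. The Cartesian components obey the sum rule $\sum_\mu d^+_\mu d^-_\mu=1$ on the excited level.

Take $N$ atoms at distinct points $\mathbf r_j$, each in the ground-level state $\rho$. The contact terms vanish, the hierarchy ends at its $N$-atom member, and the lower members are partial traces of that member. The $N$-atom member is the block $X$ of the density matrix that connects zero and one excitations. It obeys

$$\dot X=i(\delta-H)X+i\Omega D^+\rho^{\otimes N},\qquad D^+=\sum_je^{i\mathbf k\cdot\mathbf r_j}\,\hat{\mathbf e}\cdot\mathbf d_j^+,\tag{1}$$

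$$H=-i\gamma-\frac{3\gamma}{2k^3}\sum_{i\ne j}\mathbf d_i^+\cdot\Big[(\nabla\nabla+k^2)\frac{e^{ikr}}r\Big]_{\mathbf r=\mathbf r_i-\mathbf r_j}\cdot\mathbf d_j^-.\tag{2}$$

Here $\delta$ is the detuning, $\gamma$ is the one-atom linewidth, and $\Omega$ is proportional to the probe amplitude. The anti-Hermitian part of $H$ is $-i\sum_{ij}\mathbf d_i^+\cdot\Gamma_{ij}\cdot\mathbf d_j^-$, with the positive semidefinite matrix

$$\Gamma_{ij}=\frac{3\gamma}{8\pi}\int d^2n\,(1-\mathbf{nn})\,e^{ik\mathbf n\cdot(\mathbf r_i-\mathbf r_j)}.$$

For a probe with an envelope $e^{\eta t}$, the forward-scattering polarization per unit field is proportional to

$$\alpha(z)=\mathrm{Tr}\big[\rho^{\otimes N}D^-(H-z)^{-1}D^+\big],\qquad z=\delta+i\eta.\tag{3}$$

Its imaginary part gives the extinction spectrum measured with the resolution $\eta$.

### B. The computational problem

Fix the transition and a state $\rho$ with efficiently computable entries. An instance consists of the positions, $z$, two different coordinate axes for $\hat{\mathbf e}$ and $\mathbf k$, and an integer $\mathcal N\ge N$. The numbers $k|\mathbf r_j|$, $1/(k|\mathbf r_i-\mathbf r_j|)$, $|z|/\gamma$ and $\gamma/\eta$ are all at most $\mathcal N$. The task is to find $\gamma\alpha(z)$ to within $1/\mathcal N$, in a time polynomial in $\mathcal N$.

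A one clean qubit computer acts on one pure qubit and polynomially many maximally mixed ones [16]. We use two known facts about it [16,17]. Logarithmically many pure qubits give no extra power. Estimating $2^{-n}\mathrm{Tr}\,U$ for an $n$-qubit circuit $U$, to inverse polynomial accuracy, is DQC1-complete.

We call our problem *hard* for a class if a classical polynomial-time algorithm that may ask for values of $\alpha$ can solve every problem in the class. It is *complete* if, in addition, the corresponding computer solves it.

**Theorem.** *Let $J_g\to J_e$ be any dipole transition.*

*(a) If $J_g=0$, the problem is solvable in classical polynomial time.*

*(b) If $J_g>0$ and $\rho$ is maximally mixed, it is DQC1-complete.*

*(c) If $J_g>0$ and $\rho\propto e^{\beta J_z}$ with $0<|\beta|<\infty$, it is BQP-complete. The same holds for every $\rho$ of full rank outside a proper algebraic subset.*

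*For $J_g>0$ the problem is DQC1-hard for every $\rho$ of full rank. All the hardness statements hold even if $\eta\ge\gamma$ and the sample is smaller than a wavelength.*

### C. Efficient solutions

For $J_g=0$ the operator $H$ is a $3N\times3N$ matrix, and inverting it is the known coupled-dipole solution. This gives (a).

In general we write

$$\alpha(z)=i\int_0^\infty dt\,e^{izt}\,\mathrm{Tr}\big[\rho^{\otimes N}D^-e^{-iHt}D^+\big].$$

Since $\|e^{-iHt}\|\le1$, it suffices to estimate the trace at polynomially many times of polynomial size.

Introduce a pointer register with the states $|0\rangle$ and $|j\mu\rangle$. Encode a ground state $\psi$ as $|0\rangle\otimes\psi$, and a one-excitation state $\psi$ as $\sum_{j\mu}|j\mu\rangle\otimes d^-_{j\mu}\psi$. By the sum rule this is an isometry. The operator $d^-_{j\mu}$ becomes $\sum_\nu|0\rangle\langle j\nu|\otimes(d^-_\mu d^+_\nu)_j$, which acts on $O(\log N)$ qubits.

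A square root of $\Gamma$ gives $H=H_R-i\sum_lL_l^\dagger L_l$, where $H_R$ is Hermitian and each $L_l$ is linear in the $d^-_{j\mu}$. Apply the Trotter formula with the step $\tau$. For the $n$th dissipative factor, use a second pointer and the identity

$$e^{-\tau L^\dagger L}=\langle0|\exp\big[-i\sqrt{2\tau}\,(|n\rangle\langle0|\otimes L+\text{H.c.})\big]|0\rangle+O(\tau^2\|L\|^4).$$

Amplitude moved to $|n\rangle$ never returns, so one register of logarithmic size serves all the factors, as in the compression method of Ref. [18].

Every Hamiltonian that occurs is a sum of polynomially many terms on $O(\log\mathcal N)$ qubits, and can be simulated without ancillas [19]. The operators $D^\pm$ are linear combinations of polynomially many such unitaries. Hadamard tests therefore estimate the trace, and the problem is in BQP for every $\rho$.

Only the pointers and the test qubit have to be pure. A maximally mixed spin can be stored, with inverse polynomial error, as the residue modulo $2J_g+1$ of a random integer of $O(\log\mathcal N)$ bits. For unpolarized atoms the algorithm thus runs in DQC1.

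## III. FROM ATOMS TO BOSONS

From now on $J_g>0$ and $\rho$ has full rank.

### A. Eliminating off-resonant states

The reduction is a chain with a fixed number of links. In each link a target system is given, and a new parameter is made large or small. The error is a power of that parameter. Constants in $O(\cdot)$ are polynomial in the size of the target and in the parameters already fixed. The parameters are fixed starting from the circuit to be simulated, opposite to the order of presentation, and all of them remain polynomial.

We first pass to the near field. Put $\mathbf r_j=\xi\mathbf x_j/k$. Then $(2\xi^3/3\gamma)H=H_s+O(\xi^2)$, where

$$H_s=\sum_{i\ne j}\mathbf d_i^+\cdot\mathsf T(\mathbf x_i-\mathbf x_j)\cdot\mathbf d_j^-,\qquad \mathsf T(\mathbf x)=\frac{1-3\hat{\mathbf x}\hat{\mathbf x}}{|\mathbf x|^3}.\tag{4}$$

The phases in $D^+$ are $1+O(\xi)$. Hence the response of $H_s$ at $z$ equals $(3\gamma/2\xi^3)\,\alpha(3\gamma z/2\xi^3)+O(\xi)$. We work with such Hermitian systems and always take $\mathrm{Im}\,z=1$. For small $\xi$ the physical resolution then exceeds $\gamma$, as the theorem claims.

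Split the one-excitation space into parts $P$ and $Q$. Let the Hamiltonian have the diagonal blocks $A$ and $C$ and the coupling $B:P\to Q$, and let $u=(u_P,u_Q)$ be the source. With $R=(C-z)^{-1}$, block inversion gives the response operator

$$u_Q^\dagger Ru_Q+(u_P^\dagger-u_Q^\dagger RB)(A-z-B^\dagger RB)^{-1}(u_P-B^\dagger Ru_Q).\tag{5}$$

The inverse in Eq. (5) is a block of the resolvent, so its norm is at most one. The part $Q$ may therefore be dropped whenever the four products containing $R$ are small.

### B. Composite emitters

A *unit* is a cluster regarded as a point emitter. It keeps its whole ground space, but only one excited state $|f\rangle$, at an adjustable energy $\Delta$. Its dipole operator, again written $\mathbf d^\pm$, is the sum of the atomic ones. A system of units has the Hamiltonian (4) plus $\sum_j\Delta_j|f_j\rangle\langle f_j|$.

In all our units $d^-_\mu|f\rangle=a_\mu|\mu\rangle$ for suitable axes, with orthonormal ground states $|\mu\rangle$. We call the $a_\mu\ge0$ *strengths*, and the $|\mu\rangle$ with $a_\mu>0$ *bright* states. A unit in a ground state orthogonal to these is *missing*. Whether a unit is missing is a constant of the motion.

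Suppose each point $\mathbf x_j$ holds a cluster of diameter $O(\epsilon)$ with a simple level at $\Delta_j$, and that its other levels lie a distance of order $\epsilon^{-3}$ away. Different clusters couple through their total dipoles up to $O(\epsilon)$, and $R=O(\epsilon^3)$. By Eq. (5), each cluster acts as a unit with an error $O(\epsilon)$. The same argument applies to clusters of units.

#### 1. Dimers

**Lemma 1.** *For two atoms at unit distance, $H_s$ has a simple eigenvalue $\lambda\neq0$ whose eigenvector has zero angular momentum about the bond. Its strengths are $(a,a,b)$, with $a>0$ and with $b$ along the bond.*

The proof is in Appendix 1. For $J_g=0$ one would have $a=0$, and this is where the degeneracy enters. We choose the bond lengths $\ell_j$ so that $\lambda/\ell_j^3=\lambda/\epsilon^3+\Delta_j$, and shift $z$ by $\lambda/\epsilon^3$. Dimers then act as units with arbitrary energies.

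#### 2. Pairs of units

Displace two equal units by $\epsilon$ along an axis $\mu$ of largest strength. The interaction couples $|f,\nu\rangle$ to $|\nu,f\rangle$ with the amplitude $\mathsf T_{\nu\nu}a_\nu^2$. The levels are thus $\pm2a_\mu^2/\epsilon^3$, $\pm a_\nu^2/\epsilon^3$ for $\nu\ne\mu$, and possibly zero. The first two are simple, and a common shift of the two energies brings either of them to any $\Delta$. Their states $f_\pm=(|f,\mu\rangle\pm|\mu,f\rangle)/\sqrt2$ satisfy

$$d^-_\nu f_\pm=a_\nu\big(|\nu,\mu\rangle\pm|\mu,\nu\rangle\big)/\sqrt2.\tag{6}$$

Choosing $f_-$ removes the axis $\mu$ and keeps the other strengths. From a dimer we obtain in at most one step a *$\Lambda$ unit*, with exactly two bright states. One more step gives a *two-level unit*.

Let $\varrho_\Lambda$ be the $2\times2$ block of the initial state in the bright states of the $\Lambda$ unit. Its trace $p$ is positive because $\rho$ has full rank. For unpolarized atoms $\varrho_\Lambda\propto1$.

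For $\rho\propto e^{\beta J_z}$, take the dimer along $z$. The states $|x\rangle\pm i|y\rangle$ have $J_z=\pm1$, and $|z\rangle$ has $J_z=0$. Up to a common factor, the populations of $|x\rangle,|y\rangle,|z\rangle$ are $\cosh\beta,\cosh\beta,1$. The only coherence is between $|x\rangle$ and $|y\rangle$, and has the modulus $|\sinh\beta|$. If $b=0$, or if the axis $z$ is removed, $\varrho_\Lambda$ inherits this coherence. If the axis $x$ is removed, Eq. (6) gives populations in the ratio $1:\cosh\beta$. Thus $\varrho_\Lambda\not\propto1$ for $\beta\neq0$. Since $\varrho_\Lambda$ is polynomial in $\rho$, the condition $\varrho_\Lambda\propto1$ defines a proper algebraic subset.

If $\varrho_\Lambda$ has equal populations but a nonzero coherence, we replace the unit by the pair $f_+$. This is again a $\Lambda$ unit, and its populations $\varrho_{\mu\mu}^2$ and $\varrho_{\mu\mu}\varrho_{\nu\nu}+|\varrho_{\mu\nu}|^2$ differ. We are left with two cases: the *unbiased* case $\varrho_\Lambda\propto1$, and the *biased* case of unequal populations.

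#### 3. Oscillators

Place two parallel two-level units of strength $a$ side by side. Let their coupling be $J$ and their energies $\Delta+J\tan\theta$ and $\Delta+J\cot\theta$, with $\pi/8\le\theta<\pi/4$. The state $\cos\theta|f,g\rangle-\sin\theta|g,f\rangle$ has the energy $\Delta$. All other levels, including those with a unit missing, are at least $|J|\tan\theta$ away. This gives a two-level unit of arbitrarily small strength $a(\cos\theta-\sin\theta)$. It is present with a probability $p_0>0$ that does not depend on $\theta$.

Now put $K$ such units, of strength $s/\sqrt{p_0K}$, on a short segment at the magic angle $\cos^{-1}(1/\sqrt3)$ to their dipoles. Their mutual couplings vanish exactly. As the segment shrinks, only the symmetric state of the $K'$ units that are present couples to anything. Its strength $s\sqrt{K'/p_0K}$ is bounded by $s/\sqrt{p_0}$, and differs from $s$ by $O(K^{-1/2})$ in the mean. The response is Lipschitz continuous in the strengths. We therefore obtain an *oscillator*: an emitter of any strength and energy that is always present and has no ground-state memory.

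### C. Networks

The dipole interaction couples everything to everything. To obtain selective couplings we use ring modes that are almost dark [20], and add small defects.

**Lemma 2.** *Take disjoint horizontal circles, and $\Lambda$ units away from them. On circle $l$ prescribe a frequency $\omega_l$ and finitely many points, called defects, with real weights. Put $M$ equally spaced oscillators with vertical dipoles on each circle, where $4$ divides $M$. Their strengths and energies can be chosen so that, up to an error $O(1/M)$ in the response, ring $l$ acts as one oscillator of frequency $\omega_l$. Its dipole moment is distributed over the defects with the prescribed weights.*

The proof is in Appendix 2.

Give $n$ $\Lambda$ units a common orientation. Call one of their two axes vertical, and take $\hat{\mathbf e}$ along it. Space the units by a large distance $d$ on a horizontal circle of radius much larger than $nd$, along an arc that is nearly parallel to their other axis. For $l=0,\dots,m$, let ring $l$ be this circle lifted by $h_l=h[1+l/(m+1)]$, with $h$ small.

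On ring $l$ put two defects at the arclengths $\pm h_l$ from the point above each unit. For a straight arc, their couplings to the vertical and horizontal axes of the unit are proportional to $(-\frac12,\mp\frac32)/(\sqrt2h_l)^3$. These two vectors are independent, and remain so for a nearly straight arc. Weights $O(h^3)$ therefore produce any two desired couplings. Finally, give ring $0$ a defect of weight one on the far side of the circle, so that the probe drives it.

Defects on different rings are at least $h/(m+1)$ apart. All unwanted couplings, and the total dipoles of the rings $l\ge1$, are thus $O(h^3+d^{-3})$. Writing $|o_l\rangle$ for the ring modes and $\sigma^+_{i\mu}=|f_i\rangle\langle\mu|$, we have obtained

$$\sum_l\omega_l|o_l\rangle\langle o_l|+\sum_i\Delta_i|f_i\rangle\langle f_i|+\sum_{l,i,\mu}g_{li\mu}\big(\sigma^+_{i\mu}\langle o_l|+\text{H.c.}\big),\tag{7}$$

with arbitrary real coefficients. The source is $|o_0\rangle$, plus a term of norm $O(\sqrt n)$ that excites the $\Lambda$ units.

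### D. An effective boson model

Label the bright states of each $\Lambda$ unit $|0\rangle$ and $|1\rangle$. Put $b_i=|0\rangle\langle1|_i$ and $n_i=b_i^\dagger b_i$. Both operators vanish on a missing unit. Our target is

$$H_B=\sum_{i\ne j}t_{ij}b_i^\dagger b_j+\sum_{i,j}v_{ij}n_in_j,\tag{8}$$

with arbitrary real symmetric matrices $t$ and $v$.

For $l\ge1$, take $\omega_l=\mp E_0^2$ and $g_{li\mu}=E_0c_{li\mu}$. As $E_0\to\infty$, Eq. (5) replaces these modes by $\sum\kappa_{i\mu,j\nu}\sigma^+_{i\mu}\sigma^-_{j\nu}$. Here $\kappa=\sum_l\pm c_lc_l^T$ is any real symmetric matrix. We choose $\kappa_{i0,j0}=t_{ij}/\theta^2$ and $\kappa_{i1,j1}=v_{ij}/\theta^2$, with the other entries zero.

Next take $\Delta_i=E$, $g_{0i1}=\theta E$, $g_{0i0}=0$ and $\omega_0=\nu\theta^2E$, where $\nu$ is an integer. Eliminate the states $|f_i\rangle$ by expanding $R$ in $1/E$. We have $\sigma^-_{i1}\sigma^+_{i0}=b_i^\dagger$ and $\sigma^-_{i1}\sigma^+_{i1}=n_i$. With $\hat N=\sum_in_i$, it follows that

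$$A-z-B^\dagger RB=\theta^2E(\nu-\hat N)+H_B-z-\theta^2z\hat N+O(1/E).$$

The corrections to the source are $O(\theta)+O(1/E)$. Take $\theta$ small and then $E$ large. Since $H_B$ conserves $\hat N$, only the sector $\hat N=\nu$ survives. Summing over $\nu=0,\dots,n$ gives

$$G(z)=\mathrm{Tr}\big[\varrho\,(H_B-z)^{-1}\big],\tag{9}$$

where $\varrho$ is the product of the initial states of the units.

Thus polynomially many values of $\alpha$ determine $G(z)$ to any inverse polynomial accuracy. The derivatives of $\alpha$ are polynomially bounded, so the positions and $z$ may be rounded to logarithmically many digits.

## IV. FROM BOSONS TO CIRCUITS

It remains to extract the result of a quantum computation from Eq. (9). The Hamiltonian is static, the initial state is highly mixed, and each site is missing with the probability $1-p$.

### A. Qubits

At each site we may choose which bright state is $|1\rangle$, and the sign of $|0\rangle$. Averaging $G$ over these four choices makes the site maximally mixed whenever it is present. Subtracting $1-p$ times the result with the site deleted, and dividing by $p$, makes it present with certainty. For logarithmically many sites this takes polynomially many evaluations, with polynomial coefficients. We call sites treated in this way *selected*.

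A qubit is a pair of sites, with $X=b^\dagger b'+\text{H.c.}$, $Z=n-n'$ and $Y=iXZ$. It is *working* if both sites are present and together hold one boson. Otherwise $X=Y=0$, and $Z$ is a constant equal to $0$ or $\pm1$. The terms $X_j$, $Z_j$ and $Z_iZ_j$ are allowed in Eq. (8), and they conserve the property of working.

Different qubits work independently, with a fixed positive probability. In the unbiased case a working qubit is maximally mixed. In the biased case we label the states of the second site oppositely to those of the first, and a working qubit then has $\langle Z\rangle\ne0$.

We use polynomially many *data* qubits, and two qubits $h$ and $h'$ made of selected sites.

### B. A clock of logarithmic size

Let $q=2Q\ge6$ be a constant. Consider $m$ wheels with positions $w_k\in\mathbb Z_q$. Call a configuration *legal* if, for every $k<m$,

$$w_k+w_{k+1}\equiv0\pmod q\quad\Longleftrightarrow\quad w_{k+1}\text{ is odd}.\tag{10}$$

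Join two legal configurations if they differ by one step of one wheel. We claim that this graph is a single cycle of even length $L$, along which the wheels only advance.

This is clear for one wheel. Suppose it holds for the wheels $2,\dots,m$. By Eq. (10), if a wheel is odd then so are all lower wheels. Hence a wheel $k\ge3$ can move only while $w_2$ is odd, and then $w_1=-w_2$ is fixed. For even $w_2$, the first wheel runs through the path $-w_2+1,\dots,-w_2-1$ of $q-1$ positions. Wheel 2 can arrive from $w_2-1$ only at the start of this path, and can leave for $w_2+1$ only at its end. Adding the first wheel thus replaces each vertex with even $w_2$ by a path of $q-1$ vertices, and leaves the others single. This proves the claim. There are $Q(Q-1)^{m-1}$ configurations with all wheels even, so $m=O(\log L)$.

Divide the wheels into upper and lower ones. A *slot* is an arc of the cycle on which the upper wheels are fixed and even. By the construction above, all $N_s$ slots have the same length. The vertices outside the slots do not multiply when lower wheels are added, so each slot occupies a fraction $1/N_s+O(1/L)$ of the cycle. The *color* $\kappa\in\mathbb Z_Q$ of a slot is half the position of the lowest upper wheel. It advances by one from each slot to the next.

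We represent each wheel by one boson on a ring of $q$ selected sites, with the hopping amplitude $L/2$. Wrong boson numbers on a wheel, violations of Eq. (10), and nonworking states of $h$ or $h'$ can all be penalized by nonnegative quadratic functions of the occupations. By Eq. (5), a large penalty removes these states. The remaining Hamiltonian is

$$H_c=\frac L2(S+S^\dagger)+\sum_x|x\rangle\langle x|\otimes V_x,\tag{11}$$

where $S$ shifts the position $x$ on the cycle, and $V_x$ is a real Hamiltonian of the qubits. The selected sites are maximally mixed. Up to a known polynomial factor, Eq. (9) therefore gives $\mathrm{Tr}[(1\otimes\varrho)(H_c-z)^{-1}]$, where $\varrho$ now denotes the state of the qubits.

**Lemma 3.** *Let $\|V_x\|\le v$, and let $V_x$ change at most $n_V$ times around the cycle. Let $U_x$ be the ordered product of the factors $e^{-iV_{x'}/L}$ once around the cycle, starting at $x$. If $L$ exceeds a suitable polynomial in $v$, $n_V$ and $1/\varepsilon$, then polynomially many values of the above trace determine*

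$$\mathcal A=\frac1{2L}\sum_x\mathrm{Tr}\big[(\varrho+\varrho^T)U_x\big]\tag{12}$$

*to within $\varepsilon$. The transpose refers to the occupation basis.*

The proof is in Appendix 3. Our $V_x$ will depend only on the upper wheels, so $L$ can be increased without changing $v$ or $n_V$. Each slot then acts as a time step of length $1/N_s$.

### C. Gates

We take

$$\frac{V}{N_s}=2\pi M_1\sum_jF_jZ_j+\sum_j\phi_j(\kappa)Z_j+\frac\pi8Z_h\sum_{j\ne h}Z_j+\frac\pi4\sum_jX_j+2\pi M_2X_h,\tag{13}$$

with integers $M_1\gg M_2\gg1$. For $h$ and $h'$, the number $F_j$ is $0$ or $1$ depending on the color. For a data qubit,

$$F_i=I(w)-I_i(\kappa),\qquad I(w)=\sum_kq^kw_k,$$

where $k$ now numbers the upper wheels only. We choose $I_i(\kappa)$ to be either $-1$ or the value of $I$ in one slot of color $\kappa$. Qubit $i$ can thus be *addressed*, meaning $F_i=0$, in one freely chosen slot of each color. Every coefficient is a sum of functions of single wheels, so Eq. (13) has the form (8).

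Let $A$ have integer spectrum, and let $\bar B$ be the part of $B$ that commutes with $A$. For $0\le t\le1$,

$$e^{-i(2\pi MA+B)t}=e^{-2\pi iMAt}e^{-i\bar Bt}+O\big(\|B\|(1+\|B\|)/M\big).\tag{14}$$

Indeed, in the interaction picture the integral of $B(t)-\bar B$ is at most $2\|B\|/M$, and one integration by parts gives Eq. (14); see also Ref. [21].

Applied with $M_1$, Eq. (14) removes each $X_j$ with $F_j\ne0$. If $F_h=0$, a second application with $M_2$ removes the terms containing $Z_h$. Define

$$K=\exp\Big(-\frac{i\pi}8Z_h\sum_{j\ne h}Z_j\Big),\qquad R_j=e^{-i\pi X_j/4}.$$

With arbitrarily small errors we have two kinds of slots:

- If no $F_j$ vanishes, the slot applies $K\exp(-i\sum_j\phi_jZ_j)$.
- If $F_h=0$ and all $\phi_j=0$, it applies the product of $R_j$ over all $j$ with $F_j=0$.

Since $K^{16}=R_j^8=1$, fixed sequences of slots give $K$, $R_h$, $R_{h'}$, any $Z$ rotations, and their exact inverses. Moreover $KX_{h'}K^{-1}X_{h'}=e^{-i\pi Z_hZ_{h'}/4}$, so they give any unitary on $h,h'$ up to a phase. Call products of such gates *global*.

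Fix a finite list of global gates $W$, specified below. A *round* contains, for each $W$, twenty copies of the following sequence:

1. the gate $W$;
2. a slot of the second kind, in which a data qubit may be addressed;
3. the gate $R_h^7$;
4. the gate $W^{-1}$.

Let $Q$ be the number of slots in a round, so that the color labels the position within the round. A round with no addressing is the identity. Addressing qubit $i$ in one of the sequences gives $W^{-1}R_iW$, which is the identity if $i$ is not working. We can therefore run any product of such gates, one per round, provided that each data qubit occurs at most twenty times.

With $Z$ rotations for $W$ we get $R_i^{\pm1}$. Using also $K^{-2}X_iK^2=-Y_iZ_h$ and rotations of $h$, we get $e^{\pm i\pi X_hX_i/4}$, $e^{\pm i\pi Y_hY_i/4}$ and $e^{\pm i\pi Z_hY_i/4}$. Conjugating the last gate by $R_i$ turns $Y_i$ into $\pm Z_i$. Five gates therefore produce

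$$e^{\pm i\pi(X_hX_i+Y_hY_i+Z_hZ_i)/4}=e^{\pm i\pi/4}\,\mathrm{SWAP}_{hi}.\tag{15}$$

Enlarging the list, we can conjugate this swap by any member of a fixed finite set of unitaries on $h,h'$. In particular we can swap with $h'$. Each data qubit may take part in four swaps.

### D. Circuits with missing qubits

Group the data qubits into blocks, large enough that with high probability every block contains a working qubit. Let $i_1,\dots,i_r$ be the working qubits of a block. A forward sweep applies Eq. (15), with the upper sign, to every qubit of the block in order. Its effect is

$$e^{ir\pi/4}\,\mathrm{SWAP}_{hi_r}\cdots\mathrm{SWAP}_{hi_1}=e^{ir\pi/4}\,C\,\mathrm{SWAP}_{hi_r},$$

where $C$ is a cyclic permutation within the block. A backward sweep with the lower sign gives the inverse. If sweeps on each block alternate between forward and backward, and are even in number, then $C$ and the phases cancel. Each block thus behaves as its last working qubit, and we need not know which qubit that is.

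We next produce gates on $h,h'$ alone, by commutators in the manner of Ref. [22]. Swap $h,h'$ with a pair $A$ of blocks, conjugating the swap by $W$, and then swap again without conjugation. The result is $W_A^{-1}W_{hh'}$. Do the same with $W'$ and another pair $A'$. The group commutator of these two operations is $WW'W^{-1}W'^{-1}$ on $h,h'$, and the identity on $A$ and $A'$. Each of the four helper blocks is swept four times.

Every element of $SU(4)$ is a commutator. Indeed, in its eigenbasis it is the commutator of a cyclic shift and a diagonal unitary. We may therefore implement a fixed universal set of two-qubit gates, using fresh helper blocks for each gate. This fixes the list of global gates, and hence $Q$.

Now let $U$ be a circuit whose $n$ qubits are the first $n$ blocks. For each gate, swap its two qubits into $h,h'$, apply the gate, and swap them out into two fresh blocks. At the end undo all these swaps in reverse order. The net result is $U$ on the original blocks and the identity elsewhere, and each block has been swept two or four times, if at all.

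Finally we add idle rounds until the active ones occupy at most a fraction $\varepsilon$ of the cycle.

### E. Unpolarized and polarized atoms

Condition on which qubits are working and on the frozen values of $Z$ for the others.

In the unbiased case the working qubits are maximally mixed. All $U_x$ are conjugate to one another, and approximate $U\otimes1$ up to conjugation. Hence $\mathcal A=2^{-n}\mathrm{Tr}\,U$, with an arbitrarily small inverse polynomial error. This proves DQC1-hardness and completes (b).

In the biased case, all but a fraction $\varepsilon$ of the points $x$ lie in the idle part. No data qubit is addressed there, so by Eq. (14) the evolution commutes with every data operator $Z_i$, up to a small error. For such $x$,

$$\mathrm{Tr}[\varrho U_x]\simeq\mathrm{Tr}[\varrho'U],$$

where $\varrho'$ has the same joint distribution of the $Z_i$ as $\varrho$. These are independent bits with a fixed nonzero bias. The same holds with $\varrho^T$ in place of $\varrho$.

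Such bits can be purified reversibly [15]. Two controlled-NOT gates and a Toffoli gate put the majority of three bits into the first one. This changes the error probability from $e<\frac12$ to $3e^2-2e^3$. Iteration drives $e$ to zero doubly exponentially, so polynomially many inputs give any polynomial number of bits that are all zero with high probability. The purification only permutes basis states, so coherences in $\varrho'$ do not affect this probability.

Let $C_0$ be this purification followed by an arbitrary quantum computation, and take $U=C_0^\dagger Z_{\rm out}C_0$. Then $\mathcal A$ is close to $1-2\Pr(\text{output}=1)$. This proves BQP-hardness and, by Sec. III B 2, completes (c).

Every $\rho$ of full rank falls under one of the two cases, and BQP contains DQC1. The remaining assertion of the theorem follows. ∎

## V. CONCLUDING REMARKS

The classical simulation proposed in Ref. [2] works for a nondegenerate ground level, and we have shown that it has no efficient exact extension to any degenerate one, unless DQC1 is classically tractable. This covers every stochastic scheme with polynomial cost per run, polynomial variance and controllable bias, whatever variables it samples. Neither saturation nor multiple excitations are needed for the obstruction. One excitation moving among the ground-state spins is enough.

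The response is linear in the initial state, and $e^{\beta J_z}$ is a mixture of Zeeman states. By sampling, the problem is therefore also BQP-complete, under randomized reductions, when each atom is given its own pure Zeeman sublevel. Section IV shows separately that the infinite-temperature density of states of the two-body Hamiltonian (8) is DQC1-hard to estimate.

The theorem is a worst-case statement about the point-dipole model. Its polynomials have high degree, and its configurations involve distances at which real atoms would not behave as point dipoles. It does not exclude good classical approximations for dilute or typical random samples. We have also not settled the case of a common state $\rho$ of less than full rank, such as a gas pumped entirely into the stretched sublevel. There the composite emitters of Sec. III B may be missing with certainty, and a different construction would be required.

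## APPENDIX: MATHEMATICAL DETAILS

### 1. The extreme level of a dimer

Let $\mathbf n$ be the bond direction. The operator $h=\mathbf d_1^+\cdot(1-3\mathbf{nn})\cdot\mathbf d_2^-+\text{H.c.}$ acts on two summands, in which atom 1 or atom 2 is excited. Changing the sign of one summand turns $h$ into $-h$. If we also rotate atom 2 by $\pi$ about $\mathbf n$, we obtain

$$h'=\mathbf d_1^+\cdot(1+\mathbf{nn})\cdot\mathbf d_2^-+\text{H.c.}$$

We show that the largest eigenvalue of $h'$ is simple. Below, $\tau_x$ exchanges the two summands.

*The case $J_g=1$, $J_e=0$.* Here $h'=\tau_x\otimes(1+\mathbf{nn})/3$, and the claim is immediate.

*The case $|J_e-J_g|=1$, with $\ell=\min(J_e,J_g)\ge\frac12$.* Take $\mathbf n$ along $y$ and quantize along $z$. Let $A_q$ be the spherical components of the dipole operator from spin $\ell$ to spin $\ell+1$. Apart from a common phase, their matrix elements are positive whenever both states exist. Since $A_y=i(A_1+A_{-1})/\sqrt2$,

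$$h'=\sum_qA_q\otimes A_q^\dagger+\tfrac12(A_1+A_{-1})\otimes(A_1+A_{-1})^\dagger+\text{H.c.}$$

This matrix is nonnegative. It joins $(m_1,m_2)$ in one summand to $(m_1,m_2)$ and to all four points $(m_1\pm1,m_2\pm1)$ in the other, whenever they exist.

The parity of $\nu=J_e+J_g-m_1-m_2$ is conserved, and each parity class is connected. Indeed, diagonal moves connect the points of one parity in the square $|m_1|,|m_2|\le\ell$, and every other point is adjacent to this square. By the Perron–Frobenius theorem, each class has a unique top eigenvector, which is positive.

The rotation $e^{-i\pi J_y}$ is $(-1)^\nu$ times a permutation that preserves the classes. It therefore has opposite eigenvalues $(-1)^\nu$ on these two vectors.

The top eigenspace of $h'$ is spanned by one or both of them. It is invariant under $J_y$, and under the rotation by $\pi$ about $z$, which reverses $J_y$. Suppose it contained a state with $J_y=j\ne0$. It would then be spanned by the states with $J_y=\pm j$. As $j$ is an integer, $e^{-i\pi J_y}$ would be a scalar on it, which is a contradiction. Hence $J_y=0$ on the top eigenspace, and only the even vector belongs to it.

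*The case $J_e=J_g=J$.* Here $h'$ is proportional to $\tau_x\otimes Y$, with $Y=\mathbf J_1\cdot(1+\mathbf{nn})\cdot\mathbf J_2\le2J^2$. The state $|J,-J\rangle$ along $\mathbf n$ has the mean value $-2J^2$ and is not an eigenvector. Thus the lowest eigenvalue of $Y$ is strictly the largest in modulus.

Identify two-spin states with matrices by time reversal of spin 2. Then $-Y$ becomes the completely positive map $X\mapsto\sum_\mu t_\mu J_\mu XJ_\mu$, with $t=(1,1,2)$. This map is irreducible, since the $J_\mu$ have no common invariant subspace. The spectral radius of an irreducible positive map on a matrix algebra is a simple eigenvalue [23]. This proves the claim in the last case.

Consequently $h$ has two simple eigenvalues $\pm\lambda$, with eigenvectors $f_1\pm f_2$, where $f_j$ lies in the summand with atom $j$ excited. Each is invariant, up to a phase, under rotations about $\mathbf n$ and under rotations by $\pi$ about perpendicular axes. Its angular momentum about the bond therefore vanishes, and the Gram matrix of the vectors $d^-_\mu f$ is $\mathrm{diag}(a^2,a^2,b^2)$.

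Now take $\mathbf n$ along $z$. If $a=0$ for both signs, then $d^-_{1x}f_1=d^-_{1y}f_1=0$. But $d_x^+d_x^-+d_y^+d_y^-$ has the eigenvalues $1-\langle J_gM;10|J_eM\rangle^2$, which are all positive for $J_g>0$. So $a>0$ for at least one sign. ∎

### 2. Rings with defects

On a ring of radius $r_0$, unit vertical dipoles $j$ sites apart have the coupling $c_j=[2r_0\sin(\pi j/M)]^{-3}$. The circulant coupling matrix $T$ has the eigenvalues

$$\lambda(\theta)=\sum_{j=1}^{M-1}c_j\cos j\theta,\qquad \theta\in2\pi\mathbb Z/M.$$

We first bound $T$ from below. The formula $\pi/\sin\pi x=\int e^{ux}\,du/(1+e^u)$ shows that $c_j=\int r^j\,d\mu(r)$ for a positive measure $\mu$ on $r>0$. Summing the geometric series gives

$$\lambda(\theta)-\lambda(\pi)=\int\frac{r(r^M-1)(r-1)}{r+1}\,\frac{1+\cos\theta}{r^2+1-2r\cos\theta}\,d\mu(r).$$

The first factor is nonnegative, and $r^2+1-2r\cos\theta\le2(r^2+1)$. Hence

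$$\lambda(\theta)-\lambda(\pi)\ge\tfrac12(1+\cos\theta)\,[\lambda(\pi/2)-\lambda(\pi)].$$

By the convexity of $c_j$, for $M\ge8$,

$$\lambda(\pi/2)-\lambda(\pi)=\sum_j(c_{4j+1}-2c_{4j+2}+c_{4j+3})\ge c_1-2c_2\ge c_1/2.$$

With $\mathcal E(x)=\sum_j|x_j+x_{j+1}|^2$, we conclude that

$$\langle x,[T-\lambda(\pi)]x\rangle\ge\frac{c_1}8\,\mathcal E(x),\qquad c_1\ge\Big(\frac M{2\pi r_0}\Big)^3.\tag{A1}$$

Move each defect to the nearest site, and let $\zeta$ be the vector of weights. Put $\varphi_j=(-1)^j$, and define the strength $s$ and the unit vector $\psi$ by

$$s\psi=M^3\varphi+\zeta.$$

Give site $j$ the energy $\omega-s^2(T\psi)_j/\psi_j$. Then $\psi$ is an exact eigenvector of the ring, with the frequency $\omega$. The ring Hamiltonian is $\omega+s^2[T-\lambda(\pi)+D]$, where $D$ is diagonal. Since $\|T\|=O(M^3)$, we have $\|D\|=O(1)$.

On $\varphi^\perp$ we have $\mathcal E(x)\ge16\|x\|^2/M^2$. On $\psi^\perp$ we therefore have $\mathcal E(x)\ge8\|x\|^2/M^2$ for large $M$. By Eq. (A1), the ring Hamiltonian minus $\mathrm{Re}\,z$ is at least $c\,s^2M^3\mathcal E$ on $\psi^\perp$, where $1/c=O(1)$.

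Let $f_j$ be the values at the sites of a smooth function on the circle. Summation by parts, five times in the first case and once in the second, gives

$$M^3\sum_j\varphi_jf_j=O(1/M),\qquad \Big|\sum_jf_jx_j\Big|=O(\sqrt M)\,\mathcal E(x)^{1/2}\quad(x\perp\psi).\tag{A2}$$

These estimates also hold when the $x_j$ are vectors in the ground space of the $\Lambda$ units.

In Eq. (5), let $P$ consist of the excited $\Lambda$ units and the modes $\psi$ of all the rings, and let $Q$ be the rest. By the first estimate, away from its own circle each mode has the field of its defects alone, up to $O(1/M)$. The same holds for the derivatives of that field. This gives the block $A$ and the source $u_P$ asserted in Lemma 2.

The second estimate bounds the couplings of a vector $x\in Q$ to $P$ and to the probe by $O(s\sqrt M)\,\mathcal E(x)^{1/2}$. Applied in both variables, it bounds the coupling between the $Q$ parts of two different rings by $O(s^2M)\,\mathcal E(x)^{1/2}\mathcal E(x')^{1/2}$. The latter is smaller than the internal energy by a factor $O(M^{-2})$. Thus

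$$\mathrm{Re}(C-z)\ge\tfrac12c\,s^2M^3\,\mathcal E,$$

with $\mathcal E$ summed over the rings. All four products containing $R$ in Eq. (5) are then $O(M^{-2})$. ∎

### 3. Propagation around the clock

Write $\langle O\rangle=\mathrm{Tr}[(1\otimes\varrho)O]$. For $t>0$,

$$\langle e^{-iH_ct}\rangle=\frac1{2\pi i}\int_{\mathrm{Im}\,z=1}e^{-izt}\,\langle(H_c-z)^{-1}\rangle\,dz.$$

Subtract the explicit term $-L/z$. The remaining integrand is $O(|z|^{-2})$, so polynomially many points suffice for $t\le3$.

Define $g(E)=\sin(E/E_1)/(E/E_1)$, with $E_1\ge4$ and $E_1\ge v$. The operator $g(H_c)$ is the average of $e^{-iH_ct}$ over $|t|\le1/E_1$. We can therefore estimate

$$\mathcal T=\langle g(H_c)^2e^{-iH_c}\rangle.$$

We evaluate this trace in the plane waves $|k\rangle$ of the clock. They are eigenstates of $H_0=(L/2)(S+S^\dagger)$, with the energies $\epsilon_k=L\cos(2\pi k/L)$. At most $E+2$ of them have $|\epsilon_k|\le E$.

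Since $|Eg(E)|\le E_1$, we have $\|g(H_c)|k\rangle\|\le2E_1/|\epsilon_k|$. The modes with $|\epsilon_k|>E_2$ thus contribute $O(E_1^2/E_2)$. For the other modes we use $\|g(H_c)-g(H_0)\|\le v/E_1$, which gives a total error $O(E_2v/E_1)$.

Choose $E_1\ge v/\varepsilon^2$ and $E_2=E_1/\varepsilon$. Both errors are then $O(\varepsilon E_1)$. For $L\gg E_2$, the known number

$$\mathcal Z=\sum_{|\epsilon_k|\le E_2}g(\epsilon_k)^2$$

is at least a constant times $E_1$. Up to $O(\varepsilon)$, the ratio $\mathcal T/\mathcal Z$ is therefore a weighted mean of $\mathrm{Tr}[\varrho\langle k|e^{-iH_c}|k\rangle]$ over the modes with $|\epsilon_k|\le E_2$.

Half of these modes have the form $(-i)^xe^{i\vartheta x/L}/\sqrt L$, with $|\vartheta|\le2E_2$ and $e^{i\vartheta}=(-1)^{L/2}$. Let $V(y)$ be the step function of period one that equals $V_x$ on $x/L\le y<(x+1)/L$. Let $\mathcal U(y,y')$ be its ordered exponential. For a unit vector $\chi$ of the qubits, the function

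$$\Phi(y,t)=e^{i\vartheta(y-t)}\,\mathcal U(y,y-t)\chi$$

solves $i\partial_t\Phi=-i\partial_y\Phi+V\Phi$.

On $(-i)^x\Phi(x/L,t)$, the operator $H_0$ acts as the central difference approximation to $-i\partial_y$. Its error is $O(E_2^2/L)$, except at the $O(n_V)$ sites where $y$ or $y-t$ is within $1/L$ of a jump of $V$. At those sites the error is $O(E_2)$. Duhamel's formula now gives

$$\langle k|e^{-iH_c}|k\rangle=\frac{(-1)^{L/2}}L\sum_xU_x+O\Big(\frac{E_2^2}L+E_2\sqrt{\frac{n_V}L}\Big).$$

The remaining modes are the complex conjugates of these, and have the same weights. Since $H_c$ is real and symmetric, they give the transposed operator. For polynomially large $L$ we obtain

$$\mathcal T/\mathcal Z=(-1)^{L/2}\mathcal A+O(\varepsilon).\qquad∎$$
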